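\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\allowdisplaybreaks

\newcommand{\bC}{\mathbb{C}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pp}{\mathrm{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tH}{\widetilde H}

\title[Eigenvalues and the Partial Transpose]{On the Eigenvalues of the Partial
Transpose\\[5pt] of a Haar Unitary Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the eigenvalues of the non-normal matrices obtained by permuting the
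entries of an $N\times N$ Haar unitary matrix. For a partial transpose in which
the number of blocks and their size both exceed a fixed power of $\log N$, we
show that the eigenvalues near any point of the open unit disc, magnified by
$\sqrt N$, converge to the Ginibre point process. The same holds for every entry
permutation satisfying one explicit condition, in particular for the mixing map
and for almost all permutations. For arbitrary entry permutations we show that a
limit $*$-distribution determines the limit eigenvalue distribution.
\end{abstract}

\maketitle

\section{Introduction}

Let $U_N$ be an $N\times N$ Haar unitary matrix, and let $U_N^\sigma$ be the
matrix obtained by moving its entries according to a permutation $\sigma$ of the
$N^2$ positions. Mingo, Popa and Szpojankowski gave in \cite{mps1} conditions
under which $U_N^\sigma$ is asymptotically circular. In \cite{mps2} they treated
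the partial transposes. They found the limit $*$-distribution when the number of
blocks is fixed, and decided when different partial transposes are
asymptotically free. Other permutations and ensembles were considered in
\cite{po,mp,np,az}. These results concern traces of polynomials. In general
$U_N^\sigma$ is not normal, so they do not locate its eigenvalues. Two questions
remain. Do the eigenvalues follow the law predicted by the free limit? When that
limit is circular, do they behave like those of a Gaussian matrix down to the
distance $N^{-1/2}$ between neighbours?

Questions of the first kind have been answered for bi-unitarily invariant
matrices \cite{gkz,rv}, sums of independent Haar unitaries \cite{bd}, matrices
with exchangeable entries \cite{acw}, and recently for polynomials in
independent Gaussian matrices \cite{han,ckmyz}. The second question is that of
bulk universality. For independent entries it was answered by Tao and Vu
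\cite{tv} when four moments are Gaussian, and without this restriction by
Maltsev and Osman \cite{mo}; see \cite{dy} for real entries. The entries of
$U_N^\sigma$ satisfy $N^2$ real equations, and the permutation destroys unitary
invariance. We know of no earlier proof of even the circular law for the partial
transpose.

We answer the first question for all entry permutations (Theorem
\ref{thm:global}). Our main result, Theorem \ref{thm:main}, answers the second.
To each permutation we attach a number $\chi\in[1/N,1]$, which equals
$1/\min(b,d)$ for the partial transpose with $b\times b$ blocks of size $d$.
There is an absolute constant $C_*$ such that, if $\chi\le(\log N)^{-C_*}$ and
$|z_0|<1$, the eigenvalues $\lambda_1,\dots,\lambda_N$ of $U_N^\sigma$ satisfy
\[
\sum_{i=1}^N\delta_{\sqrt N(\lambda_i-z_0)}\ \Longrightarrow\
\text{the Ginibre point process}.
\]
Some hypothesis is needed, since the identity and the full transpose, which have
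$\chi=1$, leave all eigenvalues on the unit circle. We do not treat local
statistics at $|z_0|=1$ or for a bounded number of blocks.

\begin{notation}
If $N=bd$ we write $M_N(\bC)=M_b(\bC)\otimes M_d(\bC)$, and
$\Gamma_{b,d}=\mathit{id}\otimes T$ is the \emph{partial transpose}. It moves
the entry in position $((i_1,i_2),(j_1,j_2))$ to $((i_1,j_2),(j_1,i_2))$. When
$b=d$ the \emph{mixing map} moves it to $((i_1,j_1),(i_2,j_2))$.

We write $\tr=\frac1N\Tr$, $\|\cdot\|$ for the operator norm and $\|\cdot\|_q$
for the unnormalized Schatten norms. Throughout, $\Phi$ is a complex linear
isometry of $(M_N(\bC),\|\cdot\|_2)$, for instance an entry permutation, and
$X=\Phi(U)$ with $U$ Haar unitary. We let $G$ be an independent \emph{Ginibre
matrix}: its entries are independent centred complex Gaussians with
$\E|g_{ij}|^2=1/N$. We put
\[
Z_u=\sqrt{1-u}\,X+\sqrt u\,G\quad(0\le u\le1),\qquad
\widehat V=\begin{pmatrix}0&V\\V^*&0\end{pmatrix}\quad(V\in M_N(\bC)).
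\]
The \emph{Ginibre point process} is the determinantal process on $\bC$ with
kernel $\pi^{-1}\exp(\zeta\bar\xi-|\zeta|^2/2-|\xi|^2/2)$. It is the limit of
the eigenvalues of $\sqrt N G$ \cite{gi}. Convergence of point processes means
convergence in law for the vague topology. The letters $c,C$ denote positive
constants independent of $N$.
\end{notation}

In Section 2 we show that $X$ satisfies the Gaussian integration by parts
formula with one extra term. This gives a bound on small singular values for
every $\Phi$, and with it the limit eigenvalue distribution. In Section 3 we
bound the extra term by a power of $\chi$, prove a local law, and deduce that a
small Gaussian component can be added to $X$ without changing its local
statistics. We then show that this component makes the lowest singular values
and singular vectors of $X-z_0$ equilibrate, and that these determine the
eigenvalues near $z_0$.

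The three steps of local law, comparison and Gaussian component are the strategy
described in \cite{ey}. Integration by parts on the unitary group is used as in
\cite{cm}. Proving local laws along characteristics of a matrix martingale
follows \cite{sw}, and \cite{ces} for products of resolvents. Conditioning on
the exterior particles is an idea from \cite{bey}. Unlike \cite{mo,dy}, we use
no formula for the correlation functions of the perturbed matrix.

\section{Limit eigenvalue distributions\\[2pt] for arbitrary entry permutations}

We shall use concentration on the unitary group \cite[Ch.~5]{me}: if $f$ is
$1$-Lipschitz for $\|\cdot\|_2$, then
\begin{equation}\label{eq:conc}
\Pp\big(|f(U)-\E f(U)|>x\big)\le Ce^{-cNx^2}.
\end{equation}

\subsection{Integration by parts}

For a smooth function $\varphi$ on $M_N(\bC)$ let $D\varphi$ and $D^2\varphi$ be
its real derivatives, and write $D=\partial+\bar\partial$. Let $(E_\alpha)$ be
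an orthonormal basis of the real space of self-adjoint matrices, and put
$V_\alpha=\Phi(iUE_\alpha)$. The $V_\alpha$ form an orthonormal basis of the
\emph{complex} space $M_N(\bC)$. Hence
\[
\frac1{2N}\sum_\alpha D^2\varphi[V_\alpha,V_\alpha]=\cL\varphi+\cP\varphi,
\]
where
\[
\cL\varphi=\frac1N\sum_{i,j}\partial_{ij}\bar\partial_{ij}\varphi,\qquad
\cP\varphi=\frac1{2N}\sum_\alpha
(\partial^2\varphi+\bar\partial^2\varphi)[V_\alpha,V_\alpha].
\]
The operator $\cP$ depends on $U$, while $\cL$ does not.

\begin{lemma}\label{lem:ibp}
If $\varphi$ and its first two derivatives grow at most polynomially, then
\begin{gather}
\tfrac12\E\, D\varphi(Z_u)[Z_u]=\E\,\big(\cL+(1-u)\cP\big)\varphi(Z_u),
\label{eq:ibp}\\
\frac{d}{du}\E\,\varphi(Z_u)=-\E\,\cP\varphi(Z_u)\qquad(0<u<1).\label{eq:interp}
\end{gather}
\end{lemma}

\begin{proof}
The expectation of $\varphi(\Phi(Ue^{isE_\alpha}))$ does not depend on $s$.
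Differentiate twice and sum over $\alpha$. Since $\sum E_\alpha^2=N$, we get
$\frac12\E D\varphi(X)[X]=\E(\cL+\cP)\varphi(X)$. Gaussian integration by parts
gives $\frac12\E D\varphi(G)[G]=\E\cL\varphi(G)$. Both claims follow on applying
these identities to $\varphi(Z_u)$, as a function of $X$ and of $G$
respectively.
\end{proof}

\subsection{Small singular values}

\begin{proposition}\label{prop:wegner}
Let $n(\eta)$ be the number of singular values of $Y=Z_u-z$ in $[0,\eta]$. For
all $\Phi$, $u$, $z\in\bC$ and $\eta>0$ we have $\E\,n(\eta)^2\le3N^2\eta$.
\end{proposition}

\begin{proof}
Let $h(x)=\sqrt{x^2+\eta^2}$ and $\psi=\frac12\Tr h(\widehat Y)$. In an
eigenbasis of $\widehat Y$, with eigenvalues $\mu_a$,
\[
D^2\psi[V,V]=\frac12\sum_{a,a'}\frac{h'(\mu_a)-h'(\mu_{a'})}{\mu_a-\mu_{a'}}
|\widehat V_{aa'}|^2\ \ge\ \frac1{3\eta}\|PVQ\|_2^2.
\]
Here $P$ and $Q$ project onto the left and right singular vectors with singular
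value at most $\eta$. We used that $h$ is convex and $h''\ge1/(3\eta)$ on
$[-\eta,\eta]$. Summing over the orthonormal bases $(V_\alpha)$ and
$(iV_\alpha)$ gives $(\cL\pm\cP)\psi\ge n(\eta)^2/(6N\eta)$. The same bound holds
for the convex combination $\cL+(1-u)\cP$. On the other hand
$D\psi[Z_u]\le\|Z_u\|_1$ and $\E\|Z_u\|_1\le N$. Now apply \eqref{eq:ibp}.
\end{proof}

\subsection{Convergence to the Brown measure}

The \emph{Brown measure} of an element $x$ of a tracial von Neumann algebra is
$\frac1{2\pi}\Delta_z\int\log s\,d\nu_z(s)$, where $\nu_z$ is the distribution
of $|x-z|$.

\begin{theorem}\label{thm:global}
If $X=\Phi_N(U_N)$ converges to $x$ in $*$-distribution with respect to
$\E\circ\tr$, then the eigenvalue distribution of $X$ converges weakly in
probability to the Brown measure of $x$.
\end{theorem}

\begin{proof}
Let $\nu_{N,z}$ be the singular value distribution of $X-z$. By the method of
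moments $\E\nu_{N,z}\to\nu_z$ weakly. If $f$ is Lipschitz, then
$\int f\,d\nu_{N,z}$ is a $CN^{-1/2}$-Lipschitz function of $U$. So
$\nu_{N,z}\to\nu_z$ in probability, by \eqref{eq:conc}. Proposition
\ref{prop:wegner} gives $\E\nu_{N,z}([0,\eta])\le\sqrt{3\eta}$, and
$\tr X^*X=1$. Thus $\E\int\log^2s\,d\nu_{N,z}$ is bounded, locally uniformly in
$z$. It follows that
\[
\E\,\Big|\frac1N\log|\det(X-z)|-\int\log s\,d\nu_z(s)\Big|\longrightarrow0
\]
boundedly on compact sets. Integrate against $\Delta f/2\pi$, with
$f\in C_c^\infty(\bC)$.
\end{proof}

\begin{corollary}
If $b\ge2$ is fixed and $d\to\infty$, the eigenvalue distribution of
$\Gamma_{b,d}(U)$ converges in probability to the measure on the unit disc with
density
\[
\frac{b^2(b^2-1)}{\pi(b^2-|z|^2)^2}.
\]
If $b,d\to\infty$, it converges to the uniform measure on the unit disc.
\end{corollary}

\begin{proof}
A matrix and its transpose have the same eigenvalues. By \cite[Thm.~16]{mps2},
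the transpose of $\Gamma_{b,d}(U)$ converges for fixed $b$ to
$b^{-1}(u_1+\dots+u_{b^2})$, with $*$-free Haar unitaries $u_i$. If
$b,d\to\infty$ the limit is circular \cite{mps1}. Both Brown measures are
computed in \cite{hl}.
\end{proof}

\section{Local eigenvalue statistics of partial transposes of a Haar unitary
random matrix}

\subsection{Framework}

\begin{definition}
Write $\Phi(A)_{kl}=\sum_{i,j}T_{kl,ij}A_{ij}$. Contract one of the indices
$k,l$ with a unit vector, and one of the indices $i,j$ with another unit vector.
The result is an $N\times N$ matrix $T'$ in the two remaining indices. We let
$\chi=\chi(\Phi)$ be the maximum of $\|T'\|_2^2/N$ over the four choices of
indices and over all unit vectors.
\end{definition}

Since $\|T'\|\le1$ we have $\chi\le1$. Averaging over coordinate vectors gives
$\chi\ge1/N$. By a \emph{line} we mean a row or a column.

\begin{lemma}\label{lem:examples}${}$
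\begin{enumerate}
\item[$(i)$] $\chi(\Gamma_{b,d})=1/\min(b,d)$, and the mixing map has
$\chi=N^{-1/2}$.
\item[$(ii)$] If each line of $U$ shares at most $n$ entries with each line of
$U^\sigma$, then $\chi\le n^2/N$. All but a vanishing proportion of the
permutations satisfy this with $n=\lceil\log N\rceil$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(i)$, regard the two unit vectors as $b\times d$ matrices. Up to a
reordering of indices, $T'$ is the tensor product of $I_b$ or $I_d$ with a
product of these matrices or their transposes. Both identities occur, and the
largest $\|\cdot\|_2$-norm of such a product is $1$.

For $(ii)$, each entry of $T'$ is a sum of at most $n$ products of a coordinate
of one vector with a coordinate of the other. Each product occurs at most $n$
times in $T'$. So $\|T'\|_2^2\le n^2$ by the Cauchy--Schwarz inequality. For
uniform $\sigma$, two given lines share $n$ entries with probability at most
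$1/n!$, and there are $4N^2$ pairs of lines.
\end{proof}

The next estimate has to be uniform, because we shall apply it to singular
vectors of $Z_u-z$.

\begin{proposition}\label{prop:uniform}
With probability at least $1-Ce^{-\sqrt N}$, all unit vectors $x,y,x',y'$
satisfy
\[
\Big|\sum_\alpha(x^*V_\alpha y)(x'^*V_\alpha y')\Big|\le C\chi^{1/48}\sqrt{\log N}.
\]
\end{proposition}

\begin{proof}
Define $B=B(x,y)$ by $x^*\Phi(A)y=\Tr(BA)$, and let $B'=B(x',y')$. Then
$\|B\|_2=\|B'\|_2=1$, and the sum equals $-\Tr(BUB'U)$. Put $k=\chi^{-1/8}$.

We first cover the set of vectors $B(x,y)w$, with $x,y,w$ of norm one, by few
balls. The argument is a form of Maurey's empirical method. The map
$\tau(x,y,w)=B(\bar x,y)w$ is trilinear. If two arguments are fixed at unit
vectors, the resulting linear map has $\|\cdot\|_2^2\le\chi N$. Let
$h=k/\sqrt N$. Round all real coordinates of $x,y,w$ to neighbouring multiples
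of $h$, independently and without bias, and call the results
$\tilde x,\tilde y,\tilde w$. Each has covariance at most $h^2I$ and mean square
norm at most $1+k^2$. Changing one argument at a time, we get
\[
\E\|\tau(\tilde x,\tilde y,\tilde w)-\tau(x,y,w)\|^2
\le Ch^2\chi N(1+k^2)^2\le Ck^{-2}.
\]
The integer vectors $\tilde x/h,\tilde y/h,\tilde w/h$ have expected
$\ell^1$-norm at most $\sqrt2N/k$. There are at most $(4N+1)^n$ vectors in
$\mathbb Z^{2N}$ of $\ell^1$-norm at most $n$. By Markov's inequality our set is
therefore covered by $\exp(CN\log N/k)$ balls of radius $C/k$, and we may take
the centres in the set. The same holds for the vectors $B(x,y)^*w$.

For fixed $a,a'$ in the unit ball, $\Pp(|a^*Ua'|>\gamma)\le e^{-(N-1)\gamma^2}$.
A union bound over the centres shows that, outside an event of probability
$e^{-N/k}\le e^{-\sqrt N}$,
\begin{equation}\label{eq:BUB}
\sup_{x,y,x',y'}\|BUB'\|\le C\sqrt{(\log N)/k}.
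\end{equation}

Now let $\delta=k^{-1/6}$. Write $B=B_++B_-$, where $B_+$ collects the singular
values larger than $\delta$, and similarly for $B'$. The rank of $B_+$ is at
most $\delta^{-2}$, so $|\Tr(B_+UB_+'U)|\le\delta^{-2}\|BUB'\|$. The remainder
$\Tr(B_-UB'U)+\Tr(B_+UB'_-U)$ is a $4\delta$-Lipschitz function of $U$, and it
has mean zero because $iU$ has the law of $U$. By \eqref{eq:conc}, outside an
event of probability $Ce^{-N}$, it is at most $C\delta$ for all $x,y,x',y'$ in a
$\frac18$-net of the unit sphere. With \eqref{eq:BUB} this proves the bound on
the net. The supremum of a real multilinear form in four vectors is at most
twice its maximum on such a net.
\end{proof}

\begin{notation}\label{not:K}
For the rest of the paper $K=(\log N)^p$, where $p$ is a sufficiently large
absolute constant, and we assume
\begin{equation}\label{eq:hyp}
\chi(\Phi)\le K^{-1000}.
\end{equation}
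We fix $r<1$. An event is \emph{overwhelming} if its complement has probability
$O(N^{-k})$ for every $k$. For a matrix $Z$, with $Y=Z-z$ and $\eta>0$, let
$H=(Y^*Y+\eta^2)^{-1}$, $\tH=(YY^*+\eta^2)^{-1}$ and
\[
\cG=(\widehat Y-i\eta)^{-1}=\begin{pmatrix}i\eta\tH&YH\\HY^*&i\eta H\end{pmatrix},
\qquad\Omega=\eta\tH^{1/2}H^{1/2}.
\]
Let $F=F(z,\eta)=\tr\log(Y^*Y+\eta^2)$. With subscripts $z,\bar z,\eta$ denoting
derivatives, put
\[
m=\tfrac12F_\eta=\eta\tr H,\qquad
\kappa=F_{z\bar z}=\tr|\Omega|^2,\qquad \kappa_2=\tr|\Omega|^4.
\]
\end{notation}

Differentiation gives
\begin{equation}\label{eq:LF}
\partial\bar\partial F[V,V]=\eta^2\tr(\tH VHV^*),\qquad\text{so that}\quad\cL F=m^2.
\end{equation}
Moreover $m_z=\eta\tr(HY^*H)=\tr(\Omega HY^*)$, so that
\begin{equation}\label{eq:mz}
|m_z|^2\le\kappa m/\eta.
\end{equation}
Singular value decompositions turn Proposition \ref{prop:uniform} and
\eqref{eq:hyp} into the following rule.

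\begin{itemize}
\item[$(\ast)$] On an overwhelming event, for all $2N\times2N$ matrices $W,W'$, a
term $\Tr(W\widehat VW'\widehat V)$ or $\Tr(W\widehat V)\Tr(W'\widehat V)$ in
$D^2\varphi[V,V]$ contributes at most $K^{-20}\|W\|_1\|W'\|_1/N$ to
$|\cP\varphi|$.
\end{itemize}

When $\eta\ge N^{-2}$, the quantities to which we apply $(\ast)$ are bounded by
powers of $N$. Complements of overwhelming events can then be ignored in
expectations.

\subsection{A local law}

\begin{proposition}\label{prop:local}
For $Z=Z_u$ the following event is overwhelming, uniformly in $u$: for all
$|z|\le r$ and $K/N\le\eta\le1$,
\[
\big|m-\sqrt{1-|z|^2}\big|+|\kappa-1|\le C\eta+K^{-1/3},
\qquad\kappa_2\le\frac{2\log N}{\eta}.
\]
\end{proposition}

\begin{proof}
All these quantities are Lipschitz in $z$ and $\eta$, with constants polynomial
in $N$. So union bounds over fine grids are available, and we may fix $z$. We
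write $a\lesssim a'$ for $|a|\le C(\log N)^{C_0}a'$, with $C_0$ an absolute
constant independent of $p$.

\emph{Step 1: a martingale.} Let $(U_\tau)_{\tau\in\mathbb R}$ be the stationary
Brownian motion on the unitary group,
\[
dU_\tau=iN^{-1/2}U_\tau\sum_\alpha E_\alpha\,d\beta_\alpha-\tfrac12U_\tau\,d\tau .
\]
Let $G(s)$ be an independent matrix Brownian motion with $G(1)$ Ginibre. Then
\[
Z(s)=\sqrt{(1-u)s}\;\Phi(U_{\log s})+\sqrt u\,G(s),\qquad0\le s\le1,
\]
is a martingale, $Z(0)=0$, and $Z(1)$ has the law of $Z_u$. By It\^o's formula
$\varphi(Z(s))$ has drift $(\cL+(1-u)\cP)\varphi$. If
$D\varphi[V]=\Tr(W\widehat V)$, its quadratic variation grows at rate at most
$C\|W\|_2^2/N$. By Fubini's theorem and Markov's inequality, the set of times at
which $(\ast)$ fails has measure at most $N^{-k}$, overwhelmingly, for any fixed
$k$. These times contribute negligibly to the integrals below.

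\emph{Step 2: characteristics.} For $\omega\ge\sqrt{1-|z|^2}$ put
\[
m^\circ=\frac{\omega}{|z|^2+\omega^2},\quad\eta_s=\omega-sm^\circ,\quad
F^\circ(s,z,\eta_s)=\log(|z|^2+\omega^2)-s(m^\circ)^2.
\]
For $s\le1$ we have $\partial\eta_s/\partial\omega\ge c$. So $F^\circ$ is smooth,
with bounded derivatives for $\omega\le2$ and $|z|\le r$. It satisfies
$F^\circ_\eta=2m^\circ$ and $\partial_sF^\circ=(m^\circ)^2$, and it agrees with
$F$ at $s=0$. Let $\kappa^\circ=F^\circ_{z\bar z}$. At $s=1$ and $\eta=0$ we have
$m^\circ=\sqrt{1-|z|^2}$ and $F^\circ=|z|^2-1$, hence $\kappa^\circ=1$.

We use the curves $s\mapsto\eta_s$ for $\omega_*\le\omega\le2$, where $\omega_*$
gives the curve ending at $K/N$. They descend with speed between $c$ and $C$.
At each time they fill an interval whose upper end exceeds $1$. We stop the
process when, on one of these curves, equality is first reached in
\begin{equation}\label{eq:stop}
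m+\kappa+\eta\kappa_2\le\log N\qquad\text{or}\qquad
\eta\,|m_\eta-m^\circ_\eta|\le1/\log N.
\end{equation}
All estimates below are up to this stopping time. Note that $m,\kappa\le1$ when
$\eta\ge1$.

\emph{Step 3: trace norms.} We claim that
\begin{equation}\label{eq:Omega}
\tr H^{1/2}\lesssim1,\qquad\tr|\Omega|^l\lesssim\eta^{1-l/2}\quad(1\le l\le4).
\end{equation}
The cases $l=2,4$ are in \eqref{eq:stop}, and $l=3$ follows by the
Cauchy--Schwarz inequality. For the rest let $\xi_a=2^a\eta$. Group the singular
values of $Y$ into $[0,\xi_0],(\xi_0,\xi_1],\dots$, extending to infinity the
first interval with $\xi_a\ge1$. Let $P_a,Q_a$ be the corresponding left and
right projections. Applying \eqref{eq:stop} at the scales $\xi_a$ gives
$\tr P_a=\tr Q_a\lesssim\xi_a$, which proves the first claim. It also gives
$\tr(P_aQ_{a'})\lesssim\xi_{a'}^2$ for $a\le a'$. Hence
\[
\tr|\tH^{1/2}P_aQ_{a'}H^{1/2}|
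\le\frac{4\sqrt{\tr P_a\cdot\tr(P_aQ_{a'})}}{\xi_a\xi_{a'}}\lesssim\xi_a^{-1/2}.
\]
The case $a\ge a'$ is symmetric. Summing proves the case $l=1$.

Let $J=\left(\begin{smallmatrix}0&I\\0&0\end{smallmatrix}\right)$. A \emph{word
of type} $(n,l)$ is a product $\cG^{n_0}J_1\cG^{n_1}\cdots J_l\cG^{n_l}$, where
the $n_i\ge1$ sum to $n$ and the $J_i$ alternate between $J$ and $J^*$. Only a
diagonal block of each inner factor enters such a word. That block is a function
of $\tH$ or $H$, of modulus at most $\eta^{2-n_i}\tH$ or $\eta^{2-n_i}H$. The
outer factors have modulus at most $\eta^{1-n_i}|\cG|$, and the only non-zero
block of $|\cG|J|\cG|$ is $\Omega/\eta$. By H\"older's inequality and
\eqref{eq:Omega}, a word $W$ of type $(n,l)$ with $1\le l\le4$ satisfies
\begin{equation}\label{eq:word}
N^{-1}\|W\|_1\le\eta^{l-n}\tr|\Omega|^l\lesssim\eta^{1-n+l/2}.
\end{equation}
The final bound also holds for $l=0$.

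\emph{Step 4: the error terms.} We have $\cG_\eta=i\cG^2$, $\cG_z=\cG J\cG$ and
\[
m=\frac{\Tr\cG}{2iN},\qquad\kappa=-\frac{\Tr(\cG J\cG J^*)}N,\qquad
\kappa_2=\frac{\Tr(\cG J\cG J^*)^2}N.
\]
So each of $f=m,\ m_\eta,\ m_z,\ \kappa,\ \kappa_2$ is a multiple of a normalized
trace containing $n$ resolvents and $l$ alternating letters $J,J^*$. Let
$\sigma_f=\eta^{1-n+l/2}$; its values are
$1,\ \eta^{-1},\ \eta^{-1/2},\ 1,\ \eta^{-1}$ respectively.

One derivative, in $Z$ or in $\eta$, opens the trace into words of type
$(n+1,l)$. Two derivatives in $Z$ give terms
$N^{-1}\Tr(W\widehat VW'\widehat V)$, where the types of $W$ and $W'$ add up to
$(n+2,l)$. By \eqref{eq:word} and $(\ast)$,
\[
f_\eta\lesssim\sigma_f/\eta,\qquad\cP f\lesssim K^{-20}\sigma_f/\eta,
\]
and the rate of quadratic variation is $\lesssim\sigma_f^2/(N\eta^2)$. Along a
characteristic the total quadratic variation is thus
$\lesssim\sigma_f^2/(N\eta_s)\le\sigma_f^2/K$. We apply the exponential maximal
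inequality to the stopped martingale, for dyadic values of $\eta_s$ and a fine
grid of $\omega$. This shows that overwhelmingly, on all our curves,
\begin{equation}\label{eq:flow}
f(s)-f(0)-\int_0^s(\cL f-m^\circ f_\eta)\,ds'\lesssim K^{-1/2}\sigma_f(\eta_s).
\end{equation}

\emph{Step 5: the drifts.} Write $\cL f=mf_\eta+q_f$. Differentiating
$\cL F=m^2$ gives
\[
q_m=0,\qquad q_{m_\eta}=m_\eta^2,\qquad q_{m_z}=m_zm_\eta,\qquad
q_\kappa=2|m_z|^2.
\]
The corresponding deterministic quantities satisfy $df^\circ/ds=q_f^\circ$ along
characteristics. By \eqref{eq:stop}, $\int_0^s|m_\eta|\,ds'\le C$. So
\eqref{eq:flow} and Gronwall's lemma give $m-m^\circ\lesssim K^{-1/2}$. For every
$f$ the integral of $(m-m^\circ)f_\eta$ can now be absorbed in the right side of
\eqref{eq:flow}. Two more applications of Gronwall's lemma and one integration
give, in this order,
\[
m_\eta-m_\eta^\circ\lesssim\frac{K^{-1/2}}{\eta},\qquad
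m_z-m_z^\circ\lesssim\frac{K^{-1/2}}{\sqrt\eta},\qquad
\kappa-\kappa^\circ\lesssim K^{-1/2}.
\]
In particular $m,\kappa\le C$ if $p$ is large.

In $\cL\kappa_2$, the terms where both derivatives fall on the same resolvent sum
to $m\,\partial_\eta\kappa_2$, because $\cL\cG=im\cG^2$. Each other term is a
product of normalized traces of diagonal blocks of two words, of types $(2,1)$
and $(4,3)$, or both of type $(3,2)$. For type $(2,1)$ such a trace has modulus
$|m_z|$. By \eqref{eq:mz}, \eqref{eq:stop} and the first inequality in
\eqref{eq:word},
\[
|q_{\kappa_2}|\le C|m_z|\eta^{-1}\sqrt{\kappa\kappa_2}+C\eta^{-2}\kappa^2
\le C\eta^{-2}\sqrt{\log N}.
\]
Hence $\eta\kappa_2\le C\sqrt{\log N}$. For large $p$ both inequalities in
\eqref{eq:stop} remain strict, so overwhelmingly the process is never stopped.
Taking $s=1$ finishes the proof.
\end{proof}

Since $n(\eta)\le2N\eta m$, it follows that overwhelmingly
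\begin{equation}\label{eq:count}
n(\eta)\le C(N\eta+K),\qquad
\tr H^{1/2}\le C\Big(\frac K{N\eta}+\log N\Big)\qquad(\eta>0).
\end{equation}

\subsection{Adding a Gaussian component}

Put $\eta_-=1/(NK^3)$.

\begin{lemma}\label{lem:reg}
For $Z=Z_u$ we have $N\,\E|F(z,\eta_-)-F(z,0)|\to0$, uniformly in $u$ and
$|z|\le r$.
\end{lemma}

\begin{proof}
Take $\eta=K\eta_-$ and apply \eqref{eq:ibp} to $F$. We have
$\frac12DF[Z]=\operatorname{Re}\tr(HY^*(Y+z))\le1+\tr H^{1/2}$ and
$ND^2F[V,V]=-\Tr(\cG\widehat V\cG\widehat V)$. By \eqref{eq:LF}, $(\ast)$ and
\eqref{eq:count}, $\E m^2\le CK^3$. Therefore $\E n(\eta)^2\le C/K$.

Let $s_1\le\dots\le s_N$ be the singular values of $Y$. We must bound the
expectation of $\sum\log(1+\eta_-^2/s_i^2)$. By \eqref{eq:count}, the $s_i>\eta$
contribute at most $C/K$. The others contribute at most
$\E[n(\eta)\log(1+s_1^{-2})]$. Proposition \ref{prop:wegner} gives
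$\E\log^2(1+s_1^{-2})\le C\log^2N$, so this is at most $CK^{-1/2}\log N$.
\end{proof}

\begin{proposition}\label{prop:compare}
Let $\mu_N$ be real measures of bounded total variation on
$\{|z|\le r\}\times(\{0\}\cup[\eta_-,1])$, and let $\Xi(Z)=N\int F\,d\mu_N$. Then
$\E e^{i\Xi(Z_u)}-\E e^{i\Xi(X)}\to0$, uniformly for $u\le2K^{11}/N$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:reg} we may move the mass at $\eta=0$ to $\eta_-$. Then
$\|\cG\|_1\le CNK^4$ on the support of $\mu_N$, by \eqref{eq:count}. Since
$NDF[V]=\Tr(\cG\widehat V)$, the rule $(\ast)$ gives
$\E|\cP e^{i\Xi}|\le CNK^{-12}$. Now integrate \eqref{eq:interp}.
\end{proof}

\subsection{The lowest singular values and singular vectors}

Fix $|z_0|<r$ and let $\rho=\sqrt{1-|z_0|^2}$. In this subsection
\[
Y=A+\sqrt t\,G,\qquad A=X-z_0,\qquad K^{11}\le Nt\le2K^{11}.
\]
We treat at the same time the \emph{reference case}, in which $z_0=0$ and $X$ is
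replaced by an independent Ginibre matrix. In both cases $Y+z_0$ has the law of
$\sqrt{1+t}\,Z_u$ for some $u$. So Proposition \ref{prop:local} applies for
$\eta\ge2K/N$, with an extra error $O(t)$.

Let $s_1\le\dots\le s_N$ be the singular values of $Y$. Put
\[
x_i=N\rho s_i,\qquad j=\lceil K^2\rceil,\qquad\eta=2j/(N\rho).
\]
The local law says that $\sum_iy/(x_i^2+y^2)\to1$, uniformly for
$2K\le y\le j^5$. Let $j\le k_N\le j^4$. By the continuity theorem for Stieltjes
transforms, $k_N^{-1}\sum\delta_{x_i/k_N}$ converges vaguely to $\frac2\pi dx$.
Together with \eqref{eq:count}, this shows that overwhelmingly
\begin{equation}\label{eq:rigid}
\max_{j\le i\le j^4}\Big|\frac{2x_i}{\pi i}-1\Big|=o(1),\qquad
x_i\ge ci\quad(i\ge j).
\end{equation}
In particular $\eta/2\le s_{j+1}\le\eta$.

Let $Y^\sharp$ be obtained from $Y$ by setting $s_1,\dots,s_j$ to zero. Choose
$N\times j$ isometries $L$ and $R$ onto $\ker(Y^\sharp)^*$ and $\ker Y^\sharp$,
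as measurable functions of $Y^\sharp$. Then $Y=Y^\sharp+LSR^*$ with
$S\in M_j(\bC)$. For an increasing sequence $w=(w_k)$ of positive numbers, let
$\nu_w$ be the probability measure on $\{0<x_1<\dots<x_j<\min w\}$ with density
proportional to
\begin{equation}\label{eq:nu}
\prod_{i}x_i\prod_{i<i'}(x_{i'}^2-x_i^2)^2\prod_{i,k}(w_k^2-x_i^2)^2.
\end{equation}

\begin{lemma}\label{lem:flat}
One can choose $t=t_N$ so that, after changing the law of $Y$ by $o(1)$ in total
variation, the following holds. Conditionally on $Y^\sharp$,
\[
S=(N\rho)^{-1}V_1\diag(x_1,\dots,x_j)V_2,
\]
where $V_1,V_2$ are Haar unitaries, $(x_i)_{i\le j}$ has law $\nu_w$ with
$w=(x_i)_{i>j}$, and the three are independent.
\end{lemma}

\begin{proof}
We first choose $t$ so that $L^*GR$ is small. Let $\phi(t)=N\E F$, evaluated at
$Y=A+\sqrt tG$. By \eqref{eq:LF}, $\phi'=N\E m^2$, so $0\le\phi'\le CN$ in our
range of $t$. Replacing $\sqrt t$ by a complex number $\xi$ gives
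$\phi(|\xi|^2)$. Applying $\partial_\xi\partial_{\bar\xi}$ and \eqref{eq:LF}, we
find
\[
(t\phi')'=\E\,\eta^2\Tr(\tH GHG^*).
\]
Averaging over $t$, we can choose $t$ so that this is at most $CN$. When
$s_j\le\eta$ we have $LL^*\le2\eta^2\tH$ and $RR^*\le2\eta^2H$. So
$\|L^*GR\|_2=O_{\Pp}(\eta\sqrt N)$. As $L^*AR=S-\sqrt t\,L^*GR$, it follows that
\[
\|L^*AR\|_2=O_{\Pp}(\eta\sqrt{Nt}).
\]

In singular value coordinates, Lebesgue measure on $M_N(\bC)$ is proportional to
$\prod s_i\prod_{i<i'}(s_{i'}^2-s_i^2)^2\,ds$ times two Haar measures. So the law
in the statement is the conditional law of $S$ given $Y^\sharp$ under Lebesgue
measure. The true conditional law, given $A$ and $Y^\sharp$, has a density with
respect to it proportional to $\exp(-\frac Nt\|S-L^*AR\|_2^2)$. On
$\{\|S\|\le\eta\}$ the exponent varies by at most
\[
\frac Nt\big(j\eta^2+4\sqrt j\,\eta\|L^*AR\|_2\big)
=O_{\Pp}\Big(\frac{j^{5/2}}{\sqrt{Nt}}\Big)=O_{\Pp}(K^{-1/2}).\qedhere
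\]
\end{proof}

For the rest of this subsection we use this $t$ and the modified law. Events of
probability tending to one keep this property.

\begin{lemma}\label{lem:hard}
The random vectors $a=(1/x_1,\dots,1/x_j,0,0,\dots)$ are tight in $\ell^2$. If
they converge in law along a subsequence in the reference case, then they
converge along it to the same limit in our case.
\end{lemma}

\begin{proof}
Mark the reference case by a prime. For a Ginibre matrix and $z=0$,
\eqref{eq:ibp} gives $\E m^2=\E\tr(HY^*Y)\le1$ at every scale. So before the
modification, $\E\#\{i:x_i'\le y\}\le2y$ for all $y$. This gives
$\Pp(x_k'\le y)\le2y/k$ and $\E\sum_{x_i'>y}(x_i')^{-2}\le4/y$. Hence $a'$ is
tight.

By \eqref{eq:rigid}, deleting from $w$ the $x_i$ with $i>j^4$ changes the
logarithm of the density of $\nu_w$ by $O(j^3\sum_{i>j^4}i^{-2})=o(1)$. The
remaining vectors satisfy $(1-\delta)w'\le w\le(1+\delta)w'$ for some
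$\delta=\delta_N\to0$. The expression \eqref{eq:nu} is log-supermodular in
$(x,w)$ on the ordered chamber, since
$\partial_x\partial_y\log(y^2-x^2)>0$ for $0<x<y$. The Holley--Preston inequality
\cite{kr} says that a density $g$ stochastically dominates a density $g'$ if
$g(x\vee x')g'(x\wedge x')\ge g(x)g'(x')$ for all $x,x'$. So $\nu_w$ is
stochastically increasing in $w$. Also, dilating $w$ dilates $\nu_w$. Therefore,
uniformly over coordinatewise increasing $h$ with values in $[0,1]$,
\[
\E h((1-\delta)x')-o(1)\le\E h(x)\le\E h((1+\delta)x')+o(1).
\]
Indicators of the sets $\{\sum_{k\le i\le j}x_i^{-2}\le y\}$ give tightness. The
functions $\exp(-\sum_{i\le k}c_i/x_i)$ with $c_i\ge0$ identify the limit.
\end{proof}

We now bring back the spectral parameter. Complete $L$ and $R$ to orthonormal
bases. In these bases $S$ occurs only in the upper left $j\times j$ block of
$Y-\zeta/\sqrt N$. Where the lower right block is invertible, the Schur
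complement has the form $S-\frac\eta2B(\zeta)$. The function $B$ depends only on
$Y^\sharp$, and
\[
B(0)=0,\qquad B_1:=B'(0)=\rho\sqrt N\,j^{-1}L^*R.
\]

\begin{lemma}\label{lem:schur}
With probability tending to one, the lower right block is invertible for all
$|\zeta|\le K^{1/4}$. In probability, $\|B(\zeta)-\zeta B_1\|_2\to0$ uniformly
on compact sets, $\|B_1\|\to0$, and $\|B_1\|_2\to1$.
\end{lemma}

\begin{proof}
Let $Q(\zeta)=(Y^\sharp+\eta LR^*-\zeta/\sqrt N)^{-1}$, so that
$\|Q(0)\|\le2/\eta$. The matrix $Q^{-1}$ is within $2\eta$ of $Y-\zeta/\sqrt N$.
So as long as $\|Q\|\le3/\eta$ we have $QQ^*\le CH$ and $Q^*Q\le C\tH$, with
$H,\tH$ taken at $z=z_0+\zeta/\sqrt N$. Since $Q'=Q^2/\sqrt N$, Proposition
\ref{prop:local} gives
\[
\eta\|Q'\|_2\le C\sqrt\kappa\le C,\qquad
\eta\|Q'\|\le C(\kappa_2/N)^{1/4}\le CK^{-1/3}.
\]
By continuity along rays, these bounds hold on the whole disc
$|\zeta|\le K^{1/4}$. There $\eta R^*QL=I+o(1)$ is invertible. Hence so is the
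lower right block, and $\eta R^*QL=(I-\frac12B)^{-1}$. It follows that
$\|B(\zeta)\|_2\le C|\zeta|$ on this disc and $\|B_1\|\le CK^{-1/3}$. Cauchy's
estimates then give $\|B(\zeta)-\zeta B_1\|_2\le C|\zeta|^2K^{-1/4}$.

It remains to find $\|B_1\|_2$. Let $\eta'=2K/N=o(\eta)$. Split
$(Y^*Y+\eta'^2)^{-1}=H_0+H_1$, where $H_0$ is the part on the range of $R$. Define
$\tH_0,\tH_1$ likewise. Let $\E'$ denote expectation over $V_1,V_2$ only. With
$H,\tH$ taken at $(z_0,\eta)$, we have $H_1\le5H$ and $\tH_1\le5\tH$. So
$\eta'\tr H_1\to0$, and the local law gives
\[
\E'H_0=\beta RR^*,\qquad\E'\tH_0=\beta LL^*,\qquad
\beta=(1+o(1))\frac{N\rho}{j\eta'}.
\]
The local law also gives $\eta'^2\tr\big((H_0+H_1)(\tH_0+\tH_1)\big)\to1$. Since
$RR^*\le2\eta^2H$ and $\eta^2\tr(H\tH)\le C$, we have
\[
\E'\eta'^2\tr(H_0\tH_1)\le C\beta\eta'^2\to0,\qquad
\eta'^2\tr(H_1\tH_1)\le C\eta'^2/\eta^2\to0,
\]
and similarly for $H_1\tH_0$. Thus $\xi=\eta'^2\tr(H_0\tH_0)\to1$ in probability,
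while
\[
\E'\xi=\eta'^2\beta^2\|L^*R\|_2^2/N=(1+o(1))\|B_1\|_2^2\le C.
\]
Conditionally, $\xi$ is a positive combination of variables $|e^*L^*Re'|^2$, with
$e,e'$ independent uniform unit vectors. Each of these has $L^2$-norm at most
twice its mean, so $\E'\xi^2\le C$. By uniform integrability $\E'\xi\to1$ in
probability.
\end{proof}

The last lemma is related to Pickrell's description of infinite bi-unitarily
invariant matrices \cite{pi}.

\begin{lemma}\label{lem:det}
Let $j\to\infty$, and let deterministic vectors $a^{(j)}\in[0,\infty)^j$ converge
to $a$ in $\ell^2$. Let $B=B^{(j)}$ be deterministic holomorphic
$M_j(\bC)$-valued functions on discs exhausting $\bC$, with $B(0)=0$, having the
three limits of Lemma \ref{lem:schur}. If $V,V'$ are independent Haar unitaries,
then
\[
\Theta_j(\zeta)=\det\big(I-jV\diag(a^{(j)})V'B(\zeta)\big)
\]
converges in law, uniformly on compact sets, to a random entire function whose
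law depends only on $a$.
\end{lemma}

\begin{proof}
Expand in exterior powers. The $k$-th term is
\[
(-j)^k\Tr\big(\Lambda^kV\,\Lambda^k\diag(a^{(j)})\,\Lambda^kV'\,\Lambda^kB\big).
\]
Schur orthogonality gives, for any matrices $M,M'$,
\begin{equation}\label{eq:schur}
\E|\Tr(\Lambda^kV\,M\,\Lambda^kV'\,M')|^2=\binom jk^{-2}\|M\|_2^2\|M'\|_2^2.
\end{equation}
We have $j^k\le e^kk!\binom jk$ and $\|\Lambda^kB\|_2^2\le\|B\|_2^{2k}/k!$. So
the second moment of the $k$-th term is at most $(e\|B\|_2)^{2k}k!\,\mathsf e_k$,
where $\mathsf e_k$ is the $k$-th elementary symmetric function of the
$(a_i^{(j)})^2$. Given $\delta>0$, choose $n$ with
$\sum_{i>n}(a_i^{(j)})^2\le\delta$ for all $j$. Then
$k!\,\mathsf e_k\le C_\delta k^n\delta^k$ for $k\geq1$. The expansion therefore
converges in $L^2$, uniformly in $j$ and in $\zeta$ in compact sets. This gives
tightness, and reduces the claim to finitely many terms.

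By \eqref{eq:schur} each term, as an element of $L^2$, is Lipschitz in $a^{(j)}$
and $B$ on bounded sets for the Euclidean norms, uniformly in $j$. So we may
replace $B(\zeta)$ by $\zeta B_1$. With an arbitrarily small error, we may also
replace $a^{(j)}$ by $(a_1,\dots,a_n,0,\dots)$ for a fixed $n$. The determinant
becomes $\det(I_n-\zeta\diag(a_1,\dots,a_n)g)$, where $g$ is the $n\times n$
corner of $jV'B_1V$.

We may take $B_1$ diagonal. The first $n$ rows of $\sqrt jV'$ and the first $n$
columns of $\sqrt jV$ are standard Gaussian matrices, multiplied by $n\times n$
matrices that tend to $I_n$ in probability. As $\|B_1\|\to0$ and
$\|B_1\|_2\to1$, Lyapunov's central limit theorem shows that $g$ converges to a
matrix of independent standard complex Gaussians.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{thm:main}
There is an absolute constant $C_*$ with the following property. Let
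$X=\Phi_N(U_N)$, where $\chi(\Phi_N)\le(\log N)^{-C_*}$, and let $|z_0|<1$.
\begin{enumerate}
\item[$(i)$] If $\lambda_1,\dots,\lambda_N$ are the eigenvalues of $X$, then
$\sum_i\delta_{\sqrt N(\lambda_i-z_0)}$ converges to the Ginibre point process.
\item[$(ii)$] The singular values of $N\sqrt{1-|z_0|^2}\,(X-z_0)$ converge to the
same point process as those of $NG$. In particular, for $y\ge0$,
\[
\Pp\big(N^2(1-|z_0|^2)\,s_{\min}(X-z_0)^2>y\big)\longrightarrow e^{-y}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Take $C_*=1000p$ and $|z_0|<r<1$. Let $t$ be given by Lemma \ref{lem:flat}, and
put $u=t/(1+t)$, so that $X+\sqrt tG=\sqrt{1+t}\,Z_u$. By Lemma \ref{lem:hard},
it is enough to work along a subsequence on which $a$ has the same limit law in
our case and in the reference case.

$(i)$ By Lemmas \ref{lem:flat} and \ref{lem:schur}, with probability tending to
one the eigenvalues of $\sqrt N\,Y$ in $|\zeta|\le K^{1/4}$ are the zeros of
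\[
\det\big(I-\tfrac\eta2S^{-1}B(\zeta)\big)
=\det\big(I-jV_2^*\diag(a)V_1^*B(\zeta)\big).
\]
Here $V_1,V_2$ are independent of $(a,B)$. By Skorokhod's representation and
Lemma \ref{lem:det}, these functions have the same limit in law in both cases.
The limit equals $1$ at the origin, so the zeros converge by Hurwitz's theorem.
In the reference case the limit of the zeros is the Ginibre point process. Hence
it is so in our case. As $t\sqrt N\to0$, the eigenvalues of $\sqrt N(Z_u-z_0)$
have the same limit.

For real $f\in C_c^\infty(\bC)$ and any matrix $Z$ we have Girko's identity
\[
\sum_if\big(\sqrt N(\lambda_i(Z)-z_0)\big)
=\frac N{4\pi}\int\Delta f(\zeta)\,F(z_0+\zeta/\sqrt N,0)\,d^2\zeta.
\]
By Proposition \ref{prop:compare}, applied to all real multiples of $f$, this sum
has the same limit law for $X$ and for $Z_u$.

$(ii)$ For a matrix $Z$ and a point $z$, let
$\Pi_{Z,z}(y)=\prod_i(1+y/x_i^2)$, where the $x_i$ are the singular values of
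$N\rho(Z-z)$. Put $z_1=z_0/\sqrt{1+t}$. By Lemma \ref{lem:hard} and
\eqref{eq:rigid}, $\Pi_{Z_u,z_1}$ has the same limit in law as the corresponding
product for $NG$. For $y>0$,
\[
\log\Pi_{Z,z}(y)=NF\big(z,\sqrt y/(N\rho)\big)-NF(z,0).
\]
By Lemma \ref{lem:reg} we may replace $0$ by $\eta_-$, and the difference becomes
$2N\int m\,d\eta$ over an interval of length $O(1/N)$. On this interval $H$ and
$\tH$ are at most $K^8$ times their values at $\eta=K/N$. So \eqref{eq:mz} and
Proposition \ref{prop:local} give $|m_z|\le K^C\sqrt N$. Since
$|z_1-z_0|\le K^{11}/N$, we may replace $z_1$ by $z_0$. By Proposition
\ref{prop:compare} we may then replace $Z_u$ by $X$.

This gives joint convergence of $\Pi_{X,z_0}$ at positive arguments. Since
$|\Pi(y)|\le\Pi(|y|)$, it converges in law as an entire function, and its zeros
converge. The last formula is Edelman's law for $G$ \cite{ed}.
\end{proof}

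We end with two consequences. The first follows from Lemma \ref{lem:examples}.

\begin{corollary}
The conclusions of Theorem \ref{thm:main} hold for the partial transposes
$\Gamma_{b,d}(U)$ with $\min(b,d)\ge(\log N)^{C_*}$, and for the mixing map. They
also hold for $U_N^{\sigma_N}$ whenever each $\sigma_N$ lies outside a certain
set containing a vanishing proportion of all entry permutations.
\end{corollary}

The second is the circular law at intermediate scales.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main}, the eigenvalue distribution of
$X$ converges in probability to the uniform measure on the unit disc. If
$K/\sqrt N\le\delta_N\to0$ and $f\in C_c^\infty(\bC)$, then in probability
\[
\frac1{N\delta_N^2}\sum_if\Big(\frac{\lambda_i-z_0}{\delta_N}\Big)
\longrightarrow\frac1\pi\int f(\zeta)\,d^2\zeta.
\]
\end{corollary}

\begin{proof}
The function $\eta m$ increases with $\eta$, so $m\le CK/(N\eta)$ for
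$\eta\le K/N$. With Lemma \ref{lem:reg} this gives
$N\E|F(z,K/N)-F(z,0)|\le CK\log N$. So in Girko's identity we may take
$\eta=K/N$, at a cost $O(K^{-1}\log N)$ after normalization. Integrate by parts,
and use $F_{z\bar z}=\kappa\to1$. The same argument applies with $\delta_N=1$,
$z_0=0$ and $f$ supported in the open unit disc. This proves the first claim,
because the limit has total mass one.
\end{proof}

\end{document}
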